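\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\sC}{\mathsf{C}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sz}{\mathsf{s}}
\newcommand{\tz}{\mathsf{t}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\VE}{\operatorname{VE}}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\bas}{{K\text{-}\mathrm{basic}}}
\newcommand{\wh}{\widehat}
\newcommand{\rra}{\rightrightarrows}

\begin{document}
\title{Van Est differentiation and integration by induction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Meinrenken and Salazar proved that van Est differentiation is a homotopy equivalence, and that integration over cubes is a right inverse to it on cochains. We give a short proof of their theorem, for Lie groups and Lie groupoids with coefficients in a representation. Fixing the first vertex of a homogeneous cochain reduces each assertion to the same assertion in one degree less. The proof needs no double complex and no Perturbation Lemma, and it gives a closed formula for the homotopy.
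\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Let $G$ be a Lie group with finitely many components and $K$ a maximal compact subgroup. Van Est \cite{ve1,ve2} identified the smooth cohomology of $G$ with the cohomology of its Lie algebra $\g$ relative to $K$. Hochschild and Mostow \cite{hm} obtained this from injective resolutions, while Dupont \cite{dup}, Shulman--Tischler \cite{st} and Guichardet \cite{gui} realized the isomorphism by integrating invariant forms on $G/K$. Differentiation of cochains was carried over to Lie groupoids by Weinstein--Xu \cite{wx}, and Crainic \cite{cra} determined its effect on cohomology. Cabrera, M\u{a}rcu\c{t} and Salazar \cite{cms} gave a local right inverse, which they verified by Stokes' theorem and repeated differentiation of an integral over a cube.

Building on \cite{lm}, Meinrenken and Salazar \cite{ms} proved the cochain-level theorem considered here. They contract the rows and the columns of a double complex, apply the Perturbation Lemma to both contractions, compare the two resulting zig-zags, and evaluate each zig-zag to obtain a formula. The same method is used in later work such as \cite{desw,sal}.

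We work directly with the two complexes being compared. If $F$ is a homogeneous cochain, let $c_aF=F(a,\cdot,\ldots,\cdot)$, and let $T_a$ be the Poincar\'e homotopy operator centered at $a$. In the simplest case $K=\{e\}$, differentiation $D$ and integration $R$ satisfy
\[ (DF)_a=(\dd Dc_aF)_a,\qquad c_aR=RT_a. \]
By induction on the degree, therefore,
\[ (DR\alpha)_a=(\dd DRT_a\alpha)_a=(\dd T_a\alpha)_a=\alpha_a. \]
Three similar inductions show that $D$ and $R$ are cochain maps and that $RD$ is homotopic to the identity. This is the Cone Lemma of Section \ref{sec:cone}. It has the following consequences.\medskip

{\bf Van Est theory for Lie groups.} The differentiation map
\[ \VE_{G/K}\colon \sC(G,V)\to\sC(\g,V)_\bas \]
is a homotopy equivalence, and the integration map $R_{G/K}$ is a homotopy inverse with $\VE_{G/K}\circ R_{G/K}=\id$. This is \cite[Theorem 3.6]{ms}, and Theorem \ref{th:group} below.\medskip

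{\bf Van Est theory for Lie groupoids.} The same holds for the Weinstein--Xu map on the localized complex of a Lie groupoid, with the integration map of \cite{cms}. This is the main result of \cite[Section 4]{ms}, and Theorem \ref{th:groupoid} below.\medskip

{\bf Van Est maps for Lie groupoid actions.} Both are cases of a statement about groupoid actions with a Haar distribution, corresponding to \cite[Proposition 5.5]{ms}. See Theorem \ref{th:action}.\medskip

The ingredients of the proof are known. Differentiating Alexander--Spanier cochains along the diagonal, with integration over simplices as a right inverse, is classical; see \cite{cm}. Our formula for $D$ appears with a cut-off function in Piazza--Posthuma \cite{pp}, who also state the right inverse property for Dupont's map. The map $R$ is the iterated cone construction of \cite{dup,gui,cms,ms}. Our homotopy is a prism operator, and induction with a contracting homotopy is the standard device for comparing resolutions \cite{em,hm}. The vanishing of $T_a\alpha$ at its center is also the reason behind the right inverse property in \cite{ms}, and our recursions, when iterated, reproduce the zig-zags of that paper. The contribution of this note is the observation that these recursions alone prove the whole theorem. This removes the double complex, the Perturbation Lemma, the comparison of zig-zags \cite[Lemma 2.3]{ms}, and the cancellation argument in the appendix of \cite{ms}. No injectivity of modules and no earlier form of van Est's theorem is used in their place.

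\section{The Cone Lemma}\label{sec:cone}
Let $V$ be a finite-dimensional vector space and $\pi\colon P\to X$ a smooth map of manifolds. The example to keep in mind is $G\to G/K$. Suppose we are given:
\begin{itemize}
\item[(A)] Maps $\lambda^a_t\colon X\to X$, jointly smooth in $(a,t,x)\in P\times[0,1]\times X$, with
\[ \lambda^a_1(x)=x,\qquad \lambda^a_0(x)=\pi(a),\qquad \lambda^a_t(\pi(a))=\pi(a). \]
\item[(B)] Distributions $\mu_x$ on $P$, depending smoothly on $x\in X$ and supported in a fixed compact set when $x$ ranges over a compact set, such that
\[ \int u(a)\,\mu_x(a)=v\quad\text{whenever $u$ is smooth and $u\equiv v$ on $\pi^{-1}(x)$}. \]
\end{itemize}
In Sections \ref{sec:group} and \ref{sec:groupoid}, $\mu_x$ is just a probability measure on $\pi^{-1}(x)$.

We consider two complexes, both equal to $V$ in degree $-1$ and zero below. The first is $\sS^p=C^\infty(P^{p+1},V)$, with
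\[ (\delta F)(a_0,\ldots,a_{p+1})=\sum_{i=0}^{p+1}(-1)^iF(a_0,\ldots,a_{i-1},a_{i+1},\ldots,a_{p+1}). \]
The second is the de Rham complex $\Omega^p=\Omega^p(X,V)$, where $\dd\colon\Omega^{-1}\to\Omega^0$ is the inclusion of the constants. Every $a\in P$ defines cone operators of degree $-1$ on these complexes:
\[ c_aF=F(a,\cdot,\ldots,\cdot),\qquad
T_a\alpha=\begin{cases}\int_0^1\iota_{\partial_t}(\lambda^a)^*\alpha\ \dd t,&\deg\alpha>0,\\ \alpha(\pi(a)),&\deg\alpha=0.\end{cases} \]
The definition of $\delta$ and the homotopy formula for forms give
\begin{equation}\label{eq:cone}
\delta c_a+c_a\delta=1,\qquad \dd T_a+T_a\dd=1.
\end{equation}
Let $\alpha$ have degree $\ge0$. Since $\lambda^a_t$ fixes $\pi(a)$, the form $T_a\dd\alpha$ vanishes at that point. Hence
\begin{equation}\label{eq:center}
(\dd T_a\alpha)_{\pi(a)}=\alpha_{\pi(a)}.
\end{equation}

For $F\in\sS^p$, put $\overline F(x_0,\ldots,x_p)=\int F(a_0,\ldots,a_p)\,\mu_{x_0}(a_0)\cdots\mu_{x_p}(a_p)$. Write $\dd_i$ for the exterior derivative in the variable $x_i$, and $\Delta$ for the diagonal embedding of $X$ in any of its powers. For $p\geq 0$, $F\in\sS^p$ and $\alpha\in\Omega^p$, define
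\begin{align*}
DF&=\Delta^*\dd_1\cdots\dd_p\overline F,\\
(R\alpha)(a_0,\ldots,a_p)&=T_{a_p}\cdots T_{a_0}\alpha,\\
(HF)(a_0,\ldots,a_{p-1})&=\sum_{i=0}^{p-1}(-1)^i\,(RD\,c_{a_i}\cdots c_{a_0}F)(a_i,\ldots,a_{p-1}).
\end{align*}
Thus $H=0$ on $\sS^0$. In degree $-1$ we put $D=R=1$ and $H=0$. The three operators are natural under isomorphisms of the data $(P,X,V,\pi,\lambda,\mu)$.

\begin{lemma}[Cone Lemma]\label{lem:cone}
We have
\[ D\delta=\dd D,\qquad \delta R=R\dd,\qquad DR=1,\qquad \delta H+H\delta=RD-1. \]
\end{lemma}

\begin{proof}
In degrees $p\ge0$ there are recursions
\begin{align}
(DF)_x&=\int(\dd Dc_aF)_x\ \mu_x(a),\label{eq:recD}\\
c_aR&=RT_a,\label{eq:recR}\\
c_aH&=B_ac_a,\qquad\text{where }B_a=c_aRD-H.\label{eq:recH}
\end{align}
Here \eqref{eq:recR} is immediate, and \eqref{eq:recH} follows by separating the term $i=0$ in the definition of $H$. For $p=0$, \eqref{eq:recD} is the definition of $D$. For $p>0$, note that any function $u(x_1,\ldots,x_p)$ satisfies
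\begin{equation}\label{eq:diag}
\dd\Delta^*\dd_2\cdots\dd_pu=\Delta^*(\dd_1+\cdots+\dd_p)\dd_2\cdots\dd_pu=\Delta^*\dd_1\cdots\dd_pu,
\end{equation}
because the $\dd_i$ anticommute and square to zero. Take $u=\overline{c_aF}$, evaluate at $x$, and integrate against $\mu_x(a)$. Since $D$ takes no derivative in $x_0$, the result is \eqref{eq:recD}.

The four identities are clear in degree $-1$. We prove each of them in degree $p\geq0$, assuming it in degree $p-1$. An element of $\sS^p$ is determined by its images under all the $c_a$.

First, $\dd D\delta c_aF=\dd\dd Dc_aF=0$. So \eqref{eq:recD} and \eqref{eq:cone} give
\[ (D\delta F)_x=\int\big(\dd D(F-\delta c_aF)\big)_x\ \mu_x(a)=(\dd DF)_x. \]
Second, by \eqref{eq:cone} and \eqref{eq:recR},
\[ c_a\delta R=R-\delta RT_a=R-R\dd T_a=RT_a\dd=c_aR\dd. \]
Third, by \eqref{eq:recD} and \eqref{eq:recR}, and then by \eqref{eq:center} and (B),
\[ (DR\alpha)_x=\int(\dd DRT_a\alpha)_x\ \mu_x(a)=\int(\dd T_a\alpha)_x\ \mu_x(a)=\alpha_x. \]
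Finally, $RD$ is now known to commute with $\delta$, so that on $\sS^{p-1}$ we have $\delta B_a+B_a\delta=RD-(RD-1)=1$. By \eqref{eq:cone} and \eqref{eq:recH}, it follows that on $\sS^p$
\begin{align*}
c_a(\delta H+H\delta)&=H-\delta B_ac_a+B_ac_a\delta\\
&=H-c_a+B_a(\delta c_a+c_a\delta)=c_a(RD-1).\qedhere
\end{align*}
\end{proof}

Since $H$ vanishes on $\sS^0$, the identities remain true if degree $-1$ is discarded. For groupoids and for localized complexes we also need the following variant. Call a tuple of points of $P$ and $X$ \emph{coincident} if its entries become equal when $\pi$ is applied to those lying in $P$.

\begin{lemma}[Families and germs]\label{lem:germs}
Lemma \ref{lem:cone} holds when $P$ and $X$ are the fibers of submersions to a manifold $M$, when $V$ is the fiber of a vector bundle over $M$, and when all data, cochains and forms depend smoothly on $m\in M$. (In {\rm (B)}, $x$ then ranges over the total space.) If $\lambda^a_t(x)$ is only given for $(a,x)$ near the coincident pairs, it holds with $\sS^p$ replaced by the germs along the coincident $(p+1)$-tuples.
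\end{lemma}

\begin{proof}
The first claim holds because the formulas preserve smooth dependence on $m$. For the second, let cochains and forms depend on parameters $b_1,\ldots,b_n\in P$, and take germs along the coincident tuples jointly in $m$, the parameters and the arguments. (For $n=0$, forms are thus defined on all of $X$.) Each of $\delta,\dd,c_{b_j},T_{b_j},D,R,H$ is built from derivatives, from substitutions that preserve coincidence, and from integrals over $t\in[0,1]$ or over $a\in\supp\mu_x\subseteq\pi^{-1}(x)$. The domains of integration are compact, locally uniformly, so an integrand defined near the coincident tuples has an integral defined near the coincident tuples. Hence these operators act on germs and satisfy \eqref{eq:cone}--\eqref{eq:recH}. The four inductions apply for all $n$ at once, each step making $a$ into one more parameter.
\end{proof}

\section{Van Est theory for Lie groups}\label{sec:group}
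It remains to recognize $D$ and $R$ as the maps of \cite{ms}.

\subsection{Homogeneous cochains}
Let $G$ be a Lie group, $K$ a compact subgroup and $V$ a representation of $G$. The complex $\sC^p(G,V)=C^\infty(G^p,V)$ has the differential
\begin{equation}\label{eq:delta}
\begin{split}
(\delta f)(g_1,\ldots,g_{p+1})={}&f(g_2,\ldots,g_{p+1})+\sum_{i=1}^p(-1)^if(\ldots,g_ig_{i+1},\ldots)\\
&+(-1)^{p+1}g_{p+1}^{-1}\cdot f(g_1,\ldots,g_p).
\end{split}
\end{equation}
Take $P=G$ and $X=G/K$ with the quotient map $\pi$, and let $\mu_{gK}$ be the image of the normalized Haar measure of $K$ under $k\mapsto gk$. The formula
\begin{equation}\label{eq:hom}
\wh f(a_0,\ldots,a_p)=a_p\cdot f(a_0^{-1}a_1,\ldots,a_{p-1}^{-1}a_p)
\end{equation}
identifies $\sC^p(G,V)$ with the $G$-equivariant elements of $\sS^p$, and matches the two differentials term by term. Its inverse is given by
\begin{equation}\label{eq:inhom}
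f(g_1,\ldots,g_p)=(g_1\cdots g_p)^{-1}\cdot\wh f(e,g_1,g_1g_2,\ldots,g_1\cdots g_p).
\end{equation}
As usual, we identify $\Omega(G/K,V)^G$ with the relative Chevalley--Eilenberg complex $\sC(\g,V)_\bas$ by $\alpha\mapsto(\pi^*\alpha)_e$.

\subsection{Differentiation}
For $0\le i\le p$, right translation of the variable $a_i$ in \eqref{eq:hom} defines a $G$-action on $\sC^p(G,V)$. For $p>0$, an element $b$ sends $f$ to
\[ f(b^{-1}g_1,\ldots,g_p),\qquad f(\ldots,g_ib,b^{-1}g_{i+1},\ldots),\qquad b\cdot f(g_1,\ldots,g_pb) \]
in the cases $i=0$, $0<i<p$ and $i=p$, respectively. Let $\Av$ be the average over the resulting action of $K^{p+1}$. Let $\dd^{(i)}$ be the Chevalley--Eilenberg differential on $\sC^p(G,V)\otimes\wedge\g^*$ for the diagonal of the actions $i,\ldots,p$. The differentiation map of \cite{ms} is
\begin{equation}\label{eq:ve}
\VE_{G/K}(f)=\big(\dd^{(1)}\cdots\dd^{(p)}\Av(f)\big)\big|_{(e,\ldots,e)}.
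\end{equation}

\begin{proposition}\label{prop:D}
We have $\VE_{G/K}(f)=D\wh f$.
\end{proposition}

\begin{proof}
Put $F=\wh f$. Then $\Av(f)$ corresponds to the pullback $u$ of $\overline F$ to $G^{p+1}$, and $\dd^{(i)}$ corresponds to the differential on $C^\infty(G^{p+1},V)\otimes\wedge\g^*$ for simultaneous right translation of $a_i,\ldots,a_p$. For $\omega$ in this space, set $a_i=\cdots=a_p=g$ and use the left trivialization of $T^*G$. This gives a form $\omega|_i$ in the variable $g$, with parameters $a_0,\ldots,a_{i-1}$. In the left trivialization, the de Rham differential is the Chevalley--Eilenberg differential for right translation, so $(\dd^{(i)}\omega)|_i=\dd(\omega|_i)$.

Let $\Delta_i(g)=(a_0,\ldots,a_{i-1},g,\ldots,g)$. We claim that
\[ (\dd^{(i+1)}\cdots\dd^{(p)}u)|_i=\Delta_i^*\,\dd_{i+1}\cdots\dd_pu,\qquad 0\le i\le p. \]
This is trivial for $i=p$. To pass from $i$ to $i-1$, apply $\dd$, use \eqref{eq:diag} on the right hand side, and set the parameter $a_{i-1}$ equal to $g$. For $i=0$ the right hand side is $\pi^*DF$. Now evaluate at $g=e$.
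\end{proof}

\subsection{Integration}
Assume now that $G$ has finitely many components and that $K$ is maximal compact. Then $G/K$ is diffeomorphic to a vector space \cite[Chapter VII]{bor}. Choose any such diffeomorphism taking $eK$ to $0$, and let $\lambda_t\colon G/K\to G/K$ correspond to multiplication by $t$. The maps
\begin{equation}\label{eq:lambda}
\lambda^a_t(x)=a\,\lambda_t(a^{-1}x)
\end{equation}
satisfy (A). All our data are invariant under the left action of $G$, so $D$, $R$ and $H$ are $G$-equivariant. Given $g_1,\ldots,g_p$, consider the cube
\begin{equation}\label{eq:gamma}
\gamma(t_1,\ldots,t_p)=\lambda_{t_1}\big(g_1\lambda_{t_2}\big(g_2\cdots\lambda_{t_p}(\pi(g_p))\cdots\big)\big),
\end{equation}
oriented by $\dd t_1\wedge\cdots\wedge\dd t_p$. For $p=0$ it is the base point. The integration map of \cite{ms} is
\begin{equation}\label{eq:int}
R_{G/K}(\alpha)(g_1,\ldots,g_p)=(g_1\cdots g_p)^{-1}\cdot\int_{[0,1]^p}\gamma^*\alpha.
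\end{equation}

\begin{proposition}\label{prop:R}
Under \eqref{eq:hom}, $R_{G/K}(\alpha)$ corresponds to $R\alpha$.
\end{proposition}

\begin{proof}
The operator $T_{a_0}$ fills the first slot of $\alpha$, the operator $T_{a_1}$ fills the second, and so on. By Fubini's theorem, $(R\alpha)(a_0,\ldots,a_p)$ is therefore the integral of $\alpha$ over the cube
\[ (t_1,\ldots,t_p)\mapsto\lambda^{a_0}_{t_1}\circ\cdots\circ\lambda^{a_{p-1}}_{t_p}(\pi(a_p)). \]
For $a_0=e$ and $a_i=g_1\cdots g_i$, this cube is \eqref{eq:gamma}. Now use \eqref{eq:inhom}.
\end{proof}

\begin{theorem}[Van Est theorem for Lie groups {\cite[Theorem 3.6]{ms}}]\label{th:group}
Let $G$ be a Lie group with finitely many components, $K$ a maximal compact subgroup and $V$ a representation of $G$. Then \eqref{eq:ve} and \eqref{eq:int} define cochain maps
\[ \VE_{G/K}\colon\sC(G,V)\to\sC(\g,V)_\bas,\qquad R_{G/K}\colon\sC(\g,V)_\bas\to\sC(G,V), \]
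which satisfy
\[ \VE_{G/K}\circ R_{G/K}=\id,\qquad R_{G/K}\circ\VE_{G/K}=\id+\delta H+H\delta. \]
In particular, $\VE_{G/K}$ is a homotopy equivalence.
\end{theorem}

\begin{proof}
Restrict Lemma \ref{lem:cone} to the $G$-equivariant cochains and forms, and apply Propositions \ref{prop:D} and \ref{prop:R}.
\end{proof}

\begin{remark}[Conventions]
In the notation of \cite{ms}, Proposition \ref{prop:R} says that \eqref{eq:int} equals $\iota_{eK}^*L(g_p)^*T\cdots L(g_1)^*T\alpha$, where $T=T_e$ and where pullback by the translation $L(g)$ includes the action of $g^{-1}$ on $V$. This is the expression for $R_{G/K}$ in the proof of \cite[Proposition 3.5]{ms}. In the cube formula given there, the factor $(g_1\cdots g_p)^{-1}$ is implicit, and the $\dd t_i$ are listed in the opposite order. Under the usual conventions, the order used here is forced: for $G=\R^2$ and $\alpha=\dd x\wedge\dd y$ it gives the cochain $\frac12\det(g_1,g_2)$, which \eqref{eq:ve} sends to $\alpha$.
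\end{remark}

\begin{remark}[Normalized cochains]\label{rem:norm}
Since $\lambda_s\lambda_t=\lambda_{st}$, and $\lambda^a_t$ fixes $\pi(a)$, we have $T_aT_a=0$. Hence $R\alpha$ vanishes when two consecutive arguments agree; that is, $R_{G/K}(\alpha)$ vanishes when some $g_i=e$. The inclusion of the subcomplex of such normalized cochains is a homotopy equivalence, by the normalization theorem \cite[Section VIII.6]{mac}. So $\VE_{G/K}$ is also a homotopy equivalence on that subcomplex, with right inverse $R_{G/K}$.
\end{remark}

\begin{remark}[Localization]
For any compact subgroup $K$ of any Lie group $G$, a chart of $G/K$ centered at $eK$ defines a germ of $\lambda_t$. By Lemma \ref{lem:germs}, the theorem then holds for germs of cochains along $K^p\subseteq G^p$. (Germs at $(e,\ldots,e)$ suffice only for $K=\{e\}$, since $\Av$ uses the values near all of $K^p$.)
\end{remark}

\section{Van Est theory for Lie groupoids}\label{sec:groupoid}

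\subsection{Homogeneous cochains}
Let $G\rra M$ be a Lie groupoid with source $\sz$ and target $\tz$, the product $gh$ being defined when $\sz(g)=\tz(h)$. Let $A=\ker(T\tz)|_M$ be its Lie algebroid, $V\to M$ a representation, and $B_pG$ the manifold of composable $p$-tuples. An element of $\sC^p(G,V)$ is a smooth map $f$ on $B_pG$ with $f(g_1,\ldots,g_p)\in V_{\sz(g_p)}$. Here $\sC^0(G,V)=\Gamma(V)$, and the differential is \eqref{eq:delta}. The germs along $M\subseteq B_pG$ form the localized complex $\sC(G,V)_M$.

Over $m\in M$ we take
\[ P=X=\tz^{-1}(m),\qquad\pi=\id,\qquad\mu_x=\text{the point mass at $x$}, \]
with coefficients in $V_m$. Formula \eqref{eq:hom} identifies $\sC(G,V)$ with the $G$-equivariant families of cochains on the $\tz$-fibers. The inverse is \eqref{eq:inhom}, with $e$ replaced by the unit $\tz(g_1)$. Elements of $\sC(G,V)_M$ correspond to the germs of equivariant families defined on invariant neighborhoods of the diagonal. Restriction to $M$ identifies the equivariant families of forms on the $\tz$-fibers with the Lie algebroid complex $\sC(A,V)$.

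\subsection{Differentiation}
For $\xi\in\Gamma(A)$, let $\nabla^{(i)}_\xi$ be the operator on $\sC^p(G,V)$ generating the $i$-th action. It acts on $\wh f$ as the left-invariant vector field $\xi^L$ in the variable $a_i$. The Weinstein--Xu map, as written in \cite[Theorem 4.4]{ms}, is
\[ \VE_G(f)(\xi_1,\ldots,\xi_p)=\sum_{s\in\mathfrak S_p}\operatorname{sign}(s)\,\nabla^{(1)}_{\xi_{s(1)}}\cdots\nabla^{(p)}_{\xi_{s(p)}}f\,\big|_M. \]
The right hand side is the value of $\Delta^*\dd_1\cdots\dd_p\wh f$ on $\xi_1^L,\ldots,\xi_p^L$ along $M$. Thus $\VE_G(f)=D\wh f$.

\subsection{Integration}
Choose a tubular structure \cite{cms}, that is, a tubular neighborhood of $M$ in $G$ whose fibers lie in the $\tz$-fibers. Let $\lambda_t$ be its scalar multiplication. Then \eqref{eq:lambda} is defined for $x$ near $a$, and satisfies (A). The integration map $R_G\colon\sC(A,V)\to\sC(G,V)_M$ is defined by \eqref{eq:gamma} and \eqref{eq:int}. It corresponds to $R$ by the proof of Proposition \ref{prop:R}.

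\begin{theorem}[Van Est theorem for Lie groupoids {\cite{cms,ms}}]\label{th:groupoid}
The maps $\VE_G\colon\sC(G,V)_M\to\sC(A,V)$ and $R_G$ are cochain maps, and
\[ \VE_G\circ R_G=\id,\qquad R_G\circ\VE_G=\id+\delta H+H\delta. \]
This also holds for local Lie groupoids. If $\lambda_t$ is a smooth deformation retraction of the whole Lie groupoid $G$ along the $\tz$-fibers onto $M$, fixing $M$ pointwise, it holds with $\sC(G,V)$ in place of $\sC(G,V)_M$.
\end{theorem}

\begin{proof}
Left translation by an arrow $g$ is an isomorphism from the data over $\sz(g)$ to the data over $\tz(g)$. Hence $D$, $R$ and $H$ preserve equivariant families, and Lemma \ref{lem:germs} gives the result. For a local Lie groupoid, take all germs along the tuples $(m,\ldots,m)$ of equal units, and read equivariance as an identity of such germs with $g$ as a further variable. The substitutions in the proof of Lemma \ref{lem:germs} preserve these tuples, so that proof is unchanged.
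\end{proof}

For a tubular structure, Remark \ref{rem:norm} applies here as well.

\section{Van Est maps for Lie groupoid actions on manifolds}\label{sec:action}
Let $G\rra M$ act on $Q$ along a submersion $\Phi\colon Q\to M$ with a section $r$. Let $\lambda_t$ be a smooth deformation retraction of $Q$ along the $\Phi$-fibers onto $r(M)$, fixing $r(M)$ pointwise. Over $m\in M$ we take
\[ P=\tz^{-1}(m),\qquad X=\Phi^{-1}(m),\qquad\pi(a)=a\cdot r(\sz(a)). \]
Then \eqref{eq:lambda} satisfies (A). Denote by $\Omega_{\mathcal F}(Q,\Phi^*V)^G$ the complex of equivariant families of forms on the $\Phi$-fibers. Formulas \eqref{eq:gamma} and \eqref{eq:int} define the integration map $R_Q$ from this complex to $\sC(G,V)$.

Let $\mu$ be a properly supported normalized Haar distribution for the action. This is a smooth family of distributions $\mu_x$ of total mass one on $\tz^{-1}(\Phi(x))$, whose supports are compact locally uniformly in $x$, and which satisfy $\mu_{g\cdot x}=g_*\mu_x$. The differentiation map is defined in \cite[Section 5.3]{ms} by
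\[ \VE_Q(f)=(-1)^p\,\mathsf p\,(\dd'\mathsf h)^p\,\mathsf jf,\qquad f\in\sC^p(G,V). \]
These operators involve families $\beta(g_1,\ldots,g_k)$ of forms on $\Phi^{-1}(\sz(g_k))$. The map $\mathsf j$ regards $f$ as a family of constant functions, $\dd'=(-1)^k\dd$, and
\[ (\mathsf h\beta)(g_1,\ldots,g_{k-1})_x=(-1)^k\int\big(a\cdot\beta(g_1,\ldots,g_{k-1},a)\big)_x\ \mu_x(a). \]
For $k=0$, one sets $(\mathsf p\beta)_x=\int(a\cdot\beta)_x\,\mu_x(a)$.

\begin{theorem}\label{th:action}
Suppose that each $\mu_x$ annihilates the functions vanishing on $\pi^{-1}(x)$. Then $\VE_Q\colon\sC(G,V)\to\Omega_{\mathcal F}(Q,\Phi^*V)^G$ is a homotopy equivalence, and $R_Q$ is a homotopy inverse with $\VE_Q\circ R_Q=\id$. If $\lambda_t$ is only defined near $r(M)$, the same holds for germs of cochains along the tuples $(g_1,\ldots,g_p)$ with all $\pi(g_i)\in r(M)$.
\end{theorem}

\begin{proof}
The hypothesis gives (B). Homogenize $\beta$ by \eqref{eq:hom}, and let $I_k$ be the operator that integrates the variable $a_k$ against $\mu_x$ at each point $x$. By the invariance of $\mu$, the operators $\mathsf h$ and $\mathsf p$ become $(-1)^kI_k$ and $I_0$. So $\dd'\mathsf h$ becomes $-\dd I_k$, and
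\[ \VE_Q(f)=I_0\,\dd I_1\cdots\dd I_p\wh f=D\wh f, \]
where the second equality is the iteration of \eqref{eq:recD}. The map $R_Q$ corresponds to $R$ as in Proposition \ref{prop:R}. Now restrict Lemma \ref{lem:germs} to equivariant families.
\end{proof}

\begin{remark}
If the $\mu_x$ are measures, our hypothesis is the condition $\supp\mu_x\subseteq\pi^{-1}(x)$ of \cite[Proposition 5.5]{ms}. For distributions of higher order it is the property used in the proof given there, and the support condition alone is not enough. For example, let $G=\R$ act on $Q=\R$ by translation and on $V=\R$ by $e^g$, let $r=0$, and let $\int u\,\mu_x=u(x)+u'(x)$. Then $\VE_Q\circ R_Q$ sends the equivariant function $e^x$ to $2e^x$.
\end{remark}

\end{document}
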